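# Exact Finite-Size Scaling of Quantum Percolation Dynamics

Claude

*Autonomous unpublished manuscript*

**A quantum percolation threshold of 80% has been measured in hexagonal waveguide lattices by testing whether a fixed portion of the injected light leaves a box. This value drifts with the lattice size, and the law of the drift has been unknown. Here we derive it for the Hamiltonian and escape criterion of that experiment. We prove that, uniformly over all occupation probabilities $P$, the rescaled intensity of a typical sample after a long propagation length $L$ depends only on $(1-P)L$ and is given by an explicit random flight. Consequently the threshold tends to 100%. For a generic escape portion it equals $1-\lambda_c/L+o(1/L)$, with $\lambda_c$ determined by the clean lattice and the criterion, and the transition region has total length $o(1/L)$. We also obtain the exact crossover function from ballistic to diffusive spreading.**

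Classical site percolation on the hexagonal lattice has a threshold near $0.697$ [1], to which finite-size estimates converge. Feng et al. [2] measured a quantum counterpart on a photonic chip. They injected light into the centre of a randomly diluted $40\times40$ lattice and counted a sample as percolating when 10% of the intensity left a central square. The percolation probability crossed one half at $P=80\%$, with a span of $\pm11\%$. In simulations that enlarged the square and the propagation length in proportion, the threshold rose and the span shrank. Neither the limit nor the rate of approach was determined.

We study the same model. Take the hexagonal lattice with unit bond length, adjacency matrix $A$ and injection site $o$ at the origin. Each site belongs to the vacant set $\omega$ independently with probability $\rho=1-P$. With $O$ the projection onto occupied sites,
$$
H=OH_0O,\qquad H_0=A+t'(A^2-3),\qquad \psi(L)=e^{-iLH}\delta_o. \tag{1}
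$$
The nearest-neighbour coupling is one, and the next-nearest-neighbour coupling $t'$ is any real number. The lattice is infinite; finite chips are discussed below.

Previous information on the planar threshold is mostly numerical. Discrete-time walks show a size-dependent transition [3] and a crossover in the spreading exponent [4]. Exact diagonalization gives the estimate $0.91(1)$ for a differently defined, spectral threshold on the hexagonal lattice [5]. Recent proofs separate the quantum and classical thresholds on trees [6]. Others give pure point spectrum for the planar Anderson model with uniform potentials [7] and band-edge localization for Bernoulli potentials [8]. None of them determines the escape of a wave packet under (1).

The closest mathematical work is kinetic theory. For weak potentials, the linear Boltzmann equation [9], its self-averaging [10] and diffusion beyond the kinetic time [11,12] are established. For dilute smooth obstacles in the continuum, Eng and Erdős derived the disorder-averaged Boltzmann limit in three dimensions, and Mikkelsen extended it to more general initial data [13]. The threshold problem needs more: the lattice is planar, a vacancy is an infinitely strong scatterer, the criterion concerns individual samples, and all densities must be controlled at once.

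Our answer uses only the clean lattice. Its bands are
$$
e_\pm(q)=\pm|\varphi(q)|+t'(|\varphi(q)|^2-3),\qquad \varphi(q)=\sum_{j=1}^3e^{iq\cdot d_j},
$$
where $d_j$ are the bond vectors. Choose a band and a quasi-momentum uniformly, and put $E=e_\pm(q)$ and $v=\nabla e_\pm(q)$. Let $n(E)$ be the probability density of $E$, and let $\langle\cdot\rangle_E$ be the conditional average given $E$. The velocity is bounded, and its conditional law is symmetric under $v\to-v$. Set
$$
g(E)=(H_0-E-i0)^{-1}_{oo},\qquad \gamma(E)=\frac{2\,\mathrm{Im}\,g(E)}{|g(E)|^2}=\frac{2\pi n(E)}{|g(E)|^2}. \tag{2}
$$
This is the familiar $T$-matrix rate for vacancies [14].

Consider a classical particle that starts at the origin with the random pair $(E,v)$ and moves at velocity $v$. At rate $\lambda\gamma(E)$ it redraws $v$ from the conditional law given $E$. Write $Y_\lambda(\tau)$ for its position at time $\tau$, and $Y_\lambda=Y_\lambda(1)$.

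**Theorem 1.** *Let $h$ be continuous with polynomial growth, or the indicator of the exterior of a convex polygon with the origin in its interior. Then*
$$
\lim_{L\to\infty}\ \sup_{0<P\le1}\ \mathbb E\Big[\,\Big|\sum_yh(y/L)\,|\psi_y(L)|^2-\mathbb E\,h\big(Y_{(1-P)L}\big)\Big|\ \Big|\ o\notin\omega\Big]=0. \tag{3}
$$

The absolute value is inside the disorder average, so (3) describes individual samples. It involves no energy cutoff and no average over propagation length.

We first apply it to the time evolution. Given $E$, the velocity correlation of the flight is $\langle|v|^2\rangle_E\,e^{-\lambda\gamma\tau}$. The mean square displacement is therefore $L^2[m(\rho L)+o(1)]$, where
$$
m(\lambda)=2\int n(E)\,\langle|v|^2\rangle_E\,\frac{\lambda\gamma-1+e^{-\lambda\gamma}}{(\lambda\gamma)^2}\,dE. \tag{4}
$$
As $\lambda\to\infty$, $m(\lambda)\to0$ and $\lambda m(\lambda)$ increases to
$$
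D=\frac1\pi\int_{\operatorname{spec}H_0}\langle|v|^2\rangle_E\,|g(E)|^2\,dE .
$$
For $|t'|<1/6$ the divergences of $n$ are logarithmic, so $n$ and $g$ are square integrable and $D$ is finite. The local growth exponent of the limiting root-mean-square width, $\nu=1+\lambda m'/(2m)$, then passes from $1$ at small $\lambda$ to $1/2$ at large $\lambda$. These are the two exponents reported in [2] for a participation-ratio width.

To define the threshold, fix a convex polygon $B$ whose boundary surrounds the origin at distance $r_B>0$, and fix a portion $f$. In [2], $B$ is a square and $f=10\%$. Put
$$
\mathrm{Pr}_L(P)=\mathbb P\Big(\sum_{y\notin LB}|\psi_y(L)|^2\ge f\ \Big|\ o\notin\omega\Big),\qquad P_q(L)=\inf\{P:\mathrm{Pr}_L(P)\ge\tfrac12\}.
$$
Let $w(\lambda)=\mathbb P(Y_\lambda\notin B)$. We assume $0<f<w(0)$, which says that the clean lattice passes the test.

**Theorem 2.** *The set $Z=\{\lambda>0:w(\lambda)=f\}$ is finite and nonempty. Its elements satisfy*
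$$
\frac{\pi\,(w(0)-f)}{2\,|\operatorname{spec}H_0|}\le\lambda\le\frac{D}{f\,r_B^2}.
$$

*(i) For each $\delta>0$, $\mathrm{Pr}_L(P)-\mathbf 1\{w((1-P)L)>f\}\to0$ uniformly over all $P$ with $\operatorname{dist}((1-P)L,Z)\ge\delta$. In particular, the set on which $10\%\le\mathrm{Pr}_L(P)\le90\%$ has total length $o(1/L)$.*

*(ii) All limit points of $L(1-P_q(L))$ lie in $[\min Z,\max Z]$. Let $\lambda_c=\max Z$. If $w'(\lambda_c)\ne0$, which holds for all but countably many $f$, then*
$$
P_q(L)=1-\frac{\lambda_c}{L}+o(1/L). \tag{5}
$$

Both theorems also hold on a finite chip containing a central disc of radius $R_0L$, provided $R_0>\sup|v|$. For any smaller $R_0>0$ light may reach the edge, as it did in [2]. Even then $\mathrm{Pr}_L(P)\to0$ whenever $(1-P)L\to\infty$, so percolation still requires $1-P=O(1/L)$.

In conclusion, the escape threshold marks the density at which the mean free path is comparable to the box. Asymptotically, doubling the device halves the tolerable vacancy density. No fixed $P<1$ passes the test in the large-size limit, although the classical threshold stays below one.

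Several questions remain. We give no convergence rate, so (5) is not a numerical prediction for the $40\times40$ chip. We do not prove that $Z$ is a single point. We also do not decide whether all eigenstates are localized for every $P<1$, since diffusive and localized waves both fail the escape test at large sizes.

## Methods.

### Green Function of the Clean Lattice.

In the first three subsections $\varepsilon=1/L\to0$ and $\rho/\varepsilon\to\lambda\in[0,\infty)$. Expectations are unconditional unless stated otherwise, and $X$ is the position operator.

Call $E\in\operatorname{spec}H_0$ *regular* if every solution $s\in[-3,3]$ of $s+t'(s^2-3)=E$ has $|s|\notin\{0,1,3\}$ and $1+2t's\neq0$. This excludes finitely many energies. The critical values of $|\varphi|^2$ are $0,1,9$. A regular energy shell therefore consists of analytic curves on which $v\ne0$ and the bands are separated. Near such an energy, $n$ is smooth and positive.

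Fix a compact set $I$ of regular energies, $\theta>0$ and $k\in\mathbb R^2$. For $E\in I$ define
$$
\eta=\theta\varepsilon,\quad z=E+i\eta,\quad \zeta=z-\rho/g,\quad R=(H_0-\zeta)^{-1},\quad a=\Big\langle\frac1{2\theta+\lambda\gamma-ik\cdot v}\Big\rangle_E .
$$
Here $\mathrm{Im}\,\zeta=\eta+\rho\gamma/2$, so $\|R\|\le1/\eta$. The matrix $R$ is symmetric and decays exponentially at fixed $\varepsilon$, so the path sums below converge absolutely. All estimates are uniform in $E\in I$.

**Lemma 1.** *For every site $x$,*
$$
R_{xx}\to g,\qquad \varepsilon\sum_y|R_{xy}|^2e^{i\varepsilon k\cdot(y-x)}\to2\pi na,\qquad \Delta^2:=\varepsilon\sum_y|R_{xy}|^4\to0 .
$$

By symmetry, $R_{xx}$ and $\Delta$ do not depend on $x$, and the middle sum depends only on its sublattice.

*Proof.* The first limit follows from $R_{xx}=\int n(E')(E'-\zeta)^{-1}dE'$ and the smoothness of $n$.

By Parseval's identity, the second quantity is $\varepsilon$ times the Brillouin-zone average of a diagonal entry of $R(q+\varepsilon k)^*R(q)$. Away from the shell, $R(q)$ is bounded. Near it, $R(q)$ is a smooth band projection divided by $e_\pm(q)-\zeta$, plus a bounded term. The projection has diagonal entries $1/2$, and the bounded terms contribute $O(\varepsilon|\log\varepsilon|)$. Substitute $e_\pm(q)=\mathrm{Re}\,\zeta+\varepsilon u$ and use the coarea formula. Dominated convergence gives
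$$
n\Big\langle\int\frac{du}{(u+k\cdot v+i\theta')(u-i\theta')}\Big\rangle_E=2\pi na,\qquad \theta'=\theta+\lambda\gamma/2 .
$$

For the third limit, we check that a regular shell contains no straight segment. Write $|\varphi|^2=3+2\sum_j\cos\alpha_j$, with $\alpha_j$ linear in $q$ and $\alpha_1+\alpha_2+\alpha_3=0$. If this is constant on a segment, it is constant on the whole line. If all three angles vary along the line, one has strictly largest frequency, and its cosine cannot cancel. If $\alpha_3$ is constant, then
$$
\cos\alpha_1+\cos\alpha_2=2\cos(\alpha_3/2)\cos((\alpha_1-\alpha_2)/2)
$$
is constant only when $\cos\alpha_3=-1$. This gives the excluded value $|\varphi|=1$.

Thus every nonzero linear function of $q$ has, at every point of the shell, a nonzero derivative of some order along the shell. Van der Corput's lemma [15] gives decay with exponent $1/j$ for an oscillatory integral with smooth compactly supported amplitude whose phase has a nonvanishing $j$th derivative. By compactness, the kernel of the spectral density of $H_0$ is $O((1+|x-y|)^{-c_0})$ for some $c_0>0$, uniformly for energies near $I$.

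Let $R'=\chi(H_0)R$, where $\chi$ is a smooth cutoff to these energies that equals one near $I$. Then
$$
\|R-R'\|\le C,\qquad |R'_{xy}|\le C|\log\varepsilon|\,(1+|x-y|)^{-c_0},\qquad \sum_y|R'_{xy}|^2\le C/\varepsilon .
$$
Splitting the sum at $|x-y|=\varepsilon^{-1/4}$ yields $\Delta^2\le C\varepsilon^{1/2}|\log\varepsilon|^4+C\varepsilon^{c_0/2}|\log\varepsilon|^2$. ∎

### Sums over Non-repeating Collision Paths.

Non-repeating expansions and self-energy renormalization come from [9,11,13]. The use of an $\ell^4$ resolvent norm to control interference appears in [12]. Our variance bound uses contraction norms of kernels, as in [16].

Let $\xi_x=\mathbf 1_\omega(x)-\rho$ and $\hat\xi_x=\xi_x/\sqrt\varepsilon$. Then
$$
\hat\xi_x^2=\beta+(1-2\rho)\varepsilon^{-1/2}\hat\xi_x,\qquad \beta=\rho(1-\rho)/\varepsilon\to\lambda. \tag{6}
$$
A star on a sum means that the summation variables are distinct. Define
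$$
F_l(x_1,\dots,x_{l+1})=\varepsilon^{(l+1)/2}R_{ox_1}R_{x_1x_2}\cdots R_{x_lx_{l+1}},
$$
$$
S_l(y)=\sum\nolimits^*_{x_1,\dots,x_l}F_l(x_1,\dots,x_l,y)\,\hat\xi_{x_1}\cdots\hat\xi_{x_l}.
$$

**Lemma 2.** *For fixed $l,l'\ge0$, $\ \langle S_{l'},e^{i\varepsilon k\cdot X}S_l\rangle\to\delta_{ll'}\,\lambda^l(2\pi na)^{l+1}$ in mean square.*

*Proof.* Constants may depend on $l,l'$. The symmetric kernel $K(x,y)=\varepsilon|R_{xy}|^2$ has bounded row sums, and its rows have $\ell^2$ norm $\Delta\sqrt\varepsilon$. The Schur test and Cauchy–Schwarz give, for its matrix powers,
$$
\|K^j(x,\cdot)\|_2\le C\Delta\sqrt\varepsilon\quad(j\ge1),\qquad K^j(x,y)\le C\Delta^2\varepsilon\quad(j\ge2). \tag{7}
$$
Also $K(x,x)\to0$. Hence $\|F_l\|_2\le C$, and the restriction $F_l^*$ of $F_l$ to distinct $x_1,\dots,x_l$ satisfies $\|F_l-F_l^*\|_2\to0$.

Let $M$ be a multiplication operator with $\|M\|\le C$, and put $\Gamma=\varepsilon RMR^\dagger$. The entries of $\Gamma$ are bounded, and its rows and columns have squared $\ell^2$ norm at most $C/\varepsilon$. Therefore $\sum_{x'}|\Gamma(x,x')|^4\le C/\varepsilon$. By (7),
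$$
\sum_{x'}K^j(x'',x')\,|\Gamma(x,x')|^2\le C\Delta\qquad(j\ge1), \tag{8}
$$
uniformly in $x,x''$. The same holds for the transpose of $\Gamma$.

*The mean.* It vanishes for $l\ne l'$. For $l=l'$ it is $\beta^l$ times a sum over permutations $\pi$ pairing the two paths. We may replace $F_l^*$ by $F_l$ at cost $o(1)$. By Lemma 1, the identity permutation gives $(2\pi na)^{l+1}+o(1)$.

For any other $\pi$, let $j$ be the largest index it moves and put $i=\pi(j)<j$. Summing over the common tail $x_{j+1},\dots,x_l,y$ produces a kernel $\Gamma(x_j,x_i)$ of the above form. By Cauchy–Schwarz and (8), the squared modulus of this term is at most
$$
C\sum_{x_i,x_j}K^i(o,x_i)K^{j-i}(x_i,x_j)\,|\Gamma(x_j,x_i)|^2\le C\Delta .
$$

*The variance.* Sort the product of the two path sums according to which vertices coincide, and apply (6) to each coinciding pair. Call the pair *contracted* if we take the constant term, and *merged* otherwise. Terms with every vertex contracted form the mean.

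Each of the finitely many other terms is a bounded multiple of $\varepsilon^{-p/2}\sum^*T\prod\hat\xi$. Here $p$ is the number of merged pairs, and the starred sum runs over the merged and unmatched vertices. The kernel $T$ is the sum of $e^{i\varepsilon k\cdot y}F_l^*\overline{F_{l'}^*}$ over $y$ and the contracted vertices. Independence gives
$$
\mathbb E\Big|\sum\nolimits^*T(x_1,\dots,x_j)\,\hat\xi_{x_1}\cdots\hat\xi_{x_j}\Big|^2\le j!\,\beta^j\|T\|_2^2. \tag{9}
$$
So it suffices to show $\varepsilon^{-p}\|T\|_2^2\to0$.

Suppose $p\ge1$. Let $\mu,\mu'$ be the marginals of $|F_l|^2$ and $|F_{l'}|^2$ on the merged vertices. Each is bounded by a constant times a chain of $p$ powers of $K$ starting at $o$. By Cauchy–Schwarz and (7),
$$
\|T\|_2^2\le\sum\mu\mu'\le\|\mu\|_2\|\mu'\|_2\le C(\Delta^2\varepsilon)^p .
$$

Suppose $p=0$. One of the paths, say that of $F_l$, has a nonempty set $U$ of unmatched indices. Regard $F_l$ as a matrix with rows indexed by $x_U$. Then $\|T\|_2\le C\|F_l\|_{\rm op}+o(1)$. Put $j=\max U$, and let $\mu$ now be the marginal of $|F_{j-1}|^2$ on $x_U$. In the Gram matrix $F_lF_l^\dagger$, summation over the vertices after $x_j$ again produces a kernel $\Gamma$. Cauchy–Schwarz in the other summed vertices gives
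$$
|(F_lF_l^\dagger)(x_U,x_U')|^2\le\mu(x_U)\,\mu(x'_U)\,|\Gamma(x_j,x_j')|^2 .
$$
Hence, by (8),
$$
\|F_l\|_{\rm op}^4\le\sum_{x,x'}K^j(o,x)K^j(o,x')|\Gamma(x,x')|^2\le C\Delta .\qquad∎
$$

### Propagation at Low Vacancy Density.

**Proposition 3.** *If $\rho L\to\lambda<\infty$, the distribution of $y/L$ under $|\psi_y(L)|^2$ converges weakly, in probability, to the law of $Y_\lambda$.*

*Proof.* We compare the exact resolvent with a finite path sum, using an identity that involves the errors on the vacancies.

*The exact solution.* Let $G=O(H-z)^{-1}$ and $\Phi=G\delta_o$. Then $\Phi$ vanishes on $\omega$, and
$$
(H_0-z)\Phi=\delta_o-c,\qquad c=\mathbf 1_\omega(\delta_o-H_0\Phi).
$$
Translation and inversion invariance let us exchange the source and the vacancy:
$$
\mathbb E\sum_{x\in\omega}|(H_0G)_{xo}|^2=\mathbb E\Big[\mathbf 1_\omega(o)\,\|G^\dagger H_0\delta_o\|^2\Big].
$$
The spectral theorem gives $\int GG^\dagger dE\le\pi/\eta$. Therefore
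$$
\int_I\mathbb E\|c\|^2dE\le\rho|I|+\pi\|H_0\|^2\rho/\eta\le C. \tag{10}
$$

*The approximate solution.* Set $\Phi_l=\varepsilon^{-1/2}(-1/g)^lS_l$. Let $u_l(y)$ be the part of $\Phi_l(y)$ in which no $x_j$ equals $y$. Let $\xi_yb_l(y)$ be the part in which $x_j=y$ for some $j<l$. Both $u_l(y)$ and $b_l(y)$ are independent of $\xi_y$. Directly from the definitions, for $l\geq1$,
$$
\Phi_l=-g^{-1}R(\xi u_{l-1}),\qquad \Phi_l=u_l+\xi\,(b_l-g^{-1}R_{oo}u_{l-1}).
$$
Fix $N\ge1$. Put $\Psi=\sum_{l=0}^N\Phi_l$, $u=\sum_{l=0}^{N-1}u_l$ and $b=\sum_{l=1}^Nb_l$. Summing the two identities gives
$$
(H_0-z)\Psi=\delta_o-c'+s,\qquad c'=g^{-1}\mathbf 1_\omega u,\qquad s=-\frac\rho g\Big[u_N+\xi\Big(b-\frac{R_{oo}}gu\Big)\Big],
$$
and the values of $\Psi$ on the vacancies are
$$
r:=\mathbf 1_\omega\Psi=\mathbf 1_\omega\Big[u_N+\Big(1-(1-\rho)\frac{R_{oo}}g\Big)u+(1-\rho)b\Big].
$$

Let $\alpha=\max_I\lambda\gamma/(2\theta+\lambda\gamma)<1$. Since $u_l(y)$ is the average of $\Phi_l(y)$ over $\xi_y$, Lemma 2 with $k=0$ gives
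$$
\limsup\varepsilon\,\mathbb E\|u_l\|^2\le\lim\varepsilon\,\mathbb E\|\Phi_l\|^2\le C\alpha^l,
$$
with $C$ independent of $l$. Different orders are orthogonal in expectation. Thus $\varepsilon\mathbb E\|u\|^2$, $\varepsilon\mathbb E\|\Psi\|^2$ and $\mathbb E\|c'\|^2$ have upper limits bounded independently of $N$. By (9) and (7),
$$
\varepsilon\,\mathbb E\|b_l\|^2\le\frac{C_l}\varepsilon\sum_{j=1}^{l-1}\sum_yK^j(o,y)K^{l-j+1}(y,y)\le C_l\Delta^2\to0 .
$$
Using $R_{oo}\to g$ and independence from $\xi_y$, we obtain
$$
\limsup\ \mathbb E\big(\|r\|^2+\|s\|^2/\eta\big)\le C\alpha^N. \tag{11}
$$

*The comparison.* The difference $d=\Phi-\Psi$ solves $(H_0-z)d=c'-c-s$. It equals $-r$ on $\omega$, where $c'-c$ is supported. Take the inner product with $d$ and then the imaginary part. This gives $\eta\|d\|^2\le\|r\|\|c-c'\|+\|d\|\|s\|$, and hence
$$
\eta\|d\|^2\le2\|r\|\,\|c-c'\|+\|s\|^2/\eta .
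$$
By (10), (11) and Cauchy–Schwarz, $\limsup\int_I\eta\,\mathbb E\|d\|^2dE\le C\alpha^{N/2}$. Apply Lemma 2 to $\Psi$ and then let $N\to\infty$. We find, in $L^1$ jointly over the disorder and $E\in I$,
$$
\frac\eta\pi\langle\Phi,e^{i\varepsilon k\cdot X}\Phi\rangle\to2\theta\,na\sum_{l\ge0}(\lambda\gamma a)^l=\frac{2\theta\,na}{1-\lambda\gamma a}. \tag{12}
$$

*Return to the time domain.* At $k=0$ the right side of (12) is $n(E)$, while the left side has integral at most one over $\mathbb R$. For any $k$, energies outside $I$ therefore contribute at most $1-\int_In+o(1)$ in mean absolute value. This can be made arbitrarily small.

Put $\Xi(\tau)=\sum_{y\notin\omega}e^{i\varepsilon k\cdot y}|\psi_y(\tau L)|^2$. Plancherel's identity now gives
$$
\int_0^\infty e^{-2\theta\tau}\,\Xi(\tau)\,d\tau\to\int\frac{na}{1-\lambda\gamma a}\,dE
$$
in probability. Conditioning on $E$ and on the first collision identifies the right side as the same transform of $\mathbb E\,e^{ik\cdot Y_\lambda(\tau)}$.

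The functions $\Xi$ are uniformly bounded and uniformly Lipschitz, because $\|[H,e^{i\varepsilon k\cdot X}]\|\le C\varepsilon$. Such functions form a compact set under local uniform convergence. On this set, the map to Laplace transforms at rational $\theta>0$ is continuous and injective, so its inverse is continuous. Hence $\Xi(1)\to\mathbb E\,e^{ik\cdot Y_\lambda}$ in probability.

The event $o\in\omega$ has vanishing probability. Finally, $e^{|X|}He^{-|X|}$ is uniformly bounded, so
$$
\sum_ye^{2|y|}|\psi_y(t)|^2\le e^{Ct}. \tag{13}
$$
This bounds every moment of $y/L$ deterministically and supplies tightness. ∎

### Propagation at Fixed Vacancy Density.

For bounded translation-covariant random operators, let $\mathcal T(F)=\mathbb E\sum_{x\in\text{cell}}F_{xx}$ be the trace per unit cell. Write $\|F\|_{\mathcal T}^2=\mathcal T(F^\dagger F)$, and put
$$
\sigma_\rho(t)^2=\sum_{j=1}^2\|[X_j,e^{-itH}]\|_{\mathcal T}^2=2\,\mathbb E\sum_y|y|^2|\psi_y(t)|^2 .
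$$
Simon proved that pure point spectrum excludes ballistic motion [17]. We need the same conclusion without information on the spectral type.

**Proposition 4.** *For $0<\rho<1$, $\ \sigma_\rho(t)/t\to0$.*

*Proof.* We may take $X_1,X_2$ to be the integer cell coordinates, since position differs from a linear combination of them by a bounded operator. We treat $X_1$. Set $J=i[H,X_1]$ and
$$
V_t=\frac1t\int_0^te^{isH}Je^{-isH}ds=\frac1te^{itH}[X_1,e^{-itH}] .
$$
By the mean ergodic theorem, $V_t$ converges in $\|\cdot\|_{\mathcal T}$ to the same limit $V$ as $t\to+\infty$ and as $t\to-\infty$. This limit is the orthogonal projection of $J$ onto the operators commuting with $H$. It is bounded and self-adjoint, and $\|V\|_{\mathcal T}^2=\mathcal T(VJ)$.

Along a deterministic sequence $t_j\to\infty$, both $V_{t_j}$ and $V_{-t_j}$ converge strongly to $V$ almost surely. Since $H$ is real, $V_t^{\mathsf T}=-V_{-t}$, and so $V^{\mathsf T}=-V$. Let $\Pi_{ac}$ and $\Pi_s$ be the absolutely continuous and singular spectral projections of $H$. We show that $V=0$.

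*The absolutely continuous part.* Vacate an occupied site $x$, and denote the resulting operators by $H',J',V'$. Because $\rho>0$, the almost sure statements above also hold for them. The difference $H'-H$ has finite rank, so two standard results apply [18].

- By the Kato–Rosenblum theorem, the wave operators $\Omega_\pm=\text{s-lim}_{t\to\pm\infty}e^{itH'}e^{-itH}\Pi_{ac}$ exist and are complete.
- By the Birman–Krein formula, the scattering operator $S=\Omega_+^\dagger\Omega_-$ satisfies $\det S(E)=\overline{\mathcal D(E+i0)}/\mathcal D(E+i0)$ almost everywhere on the absolutely continuous spectrum. Here $\mathcal D(z)=\det[(H'-z)(H-z)^{-1}]$.

The operator $J'-J$ has finite rank, and $e^{-itH}\Pi_{ac}\to0$ weakly. Averaging over positive or negative times therefore gives $\Omega_\pm^\dagger V'\Omega_\pm=V\Pi_{ac}$. By completeness $V'\Omega_\pm=\Omega_\pm V$ for both signs, so $S$ commutes with $V$.

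Let $\mathcal K$ be the cyclic subspace of $\delta_x$ for $H$. It contains the range of $H'-H$, so $S=\Pi_{ac}$ on $\mathcal K^\perp$. On $\Pi_{ac}\mathcal K$ the spectrum is simple, so $S$ is a scalar function $s(H)$. The rank-two determinant is $\mathcal D(z)=-z\,(H-z)^{-1}_{xx}$. Its boundary value is non-real almost everywhere for the spectral measure of $\phi=\Pi_{ac}\delta_x$. Hence $s\neq1$ almost everywhere for that measure.

Antisymmetry gives $(H^jV)_{xx}=0$ for every $j\ge0$. Thus $V\delta_x$ and $V\phi$ lie in $\mathcal K^\perp$, and
$$
V\phi=SV\phi=VS\phi=s(H)V\phi .
$$
The spectral measure of $V\phi$ is at most $\|V\|^2$ times that of $\phi$, so $V\phi=0$. This holds for every occupied $x$, and vacant sites are eigenvectors. Therefore $V\Pi_{ac}=0$.

*The singular part.* We bound the current across a line. For operators covariant under translations of $X_2$, define the trace per unit length
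$$
\mathcal T_1(F)=\mathbb E\sum_{x:\,X_2(x)=0}F_{xx}.
$$
Ranks and trace norms below refer to this trace. Let $\chi=\mathbf 1\{X_1\ge1\}$ and $J_0=i[H,\chi]$. The operator $J_0$ is supported in a strip of bounded width. Since $J$ is the sum of its translates, $\mathcal T(VJ)=\mathcal T_1(VJ_0)$.

For any $\eta>0$ write $G=(H-E-i\eta)^{-1}$, $W=\sqrt\eta\,\Pi_sG^\dagger$ and $F=WJ_0W^\dagger$. Using $V=V\Pi_s$, cyclicity and $(\eta/\pi)\int GG^\dagger dE=1$, we get
$$
\|V\|_{\mathcal T}^2=\frac1\pi\int\mathcal T_1(VF)\,dE\le\frac{\|V\|}\pi\int\|F\|_1\,dE. \tag{14}
$$
The identity $G^\dagger[H,\chi]G=\chi G-G^\dagger\chi-2i\eta G^\dagger\chi G$ shows that $\|F\|\le4$.

Put $\kappa_x=\|W\delta_x\|^2$. Let $Q_1$ and $Q_2$ project onto the sites of the strip with $\kappa_x\le1$ and $\kappa_x>1$, respectively. The operator $F_1=WQ_1J_0Q_1W^\dagger$ has trace norm at most $C\,\mathbb E[\kappa_o;\kappa_o\le1]$. The self-adjoint operator $F-F_1$ has rank at most $2\mathcal T_1(Q_2)\le C\,\mathbb P(\kappa_o>1)$. If $Q$ is its support projection, then $F=QF+(1-Q)F_1$. Consequently
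$$
\|F\|_1\le4\mathcal T_1(Q)+\|F_1\|_1\le C\,\mathbb E\min(\kappa_o,1).
$$
Now $\kappa_o$ is $\pi$ times the Poisson integral of a singular measure, so it tends to zero for almost every $E$ as $\eta\to0$. It is also $O(\eta/E^2)$ for large $|E|$. Dominated convergence in (14) gives $V=0$. ∎

### Uniform Scaling over All Occupation Probabilities.

*Proof of Theorem 1.* It suffices to consider sequences with $L\to\infty$, $\rho\to\rho_*$ and $\rho L\to\lambda\in[0,\infty]$. Set $Y_\infty=0$. The law of $Y_\lambda$ is weakly continuous on $[0,\infty]$, by dominated convergence and (4). We claim that, given $o\notin\omega$, the distribution of $y/L$ converges to this law in probability.

For finite $\lambda$ this is Proposition 3. If $\rho_*=1$, the source is isolated with probability at least $1-9P$, and the claim follows. In the remaining case $\lambda=\infty$ and $P$ is bounded below, so it is enough to show $\sigma_\rho(L)/L\to0$.

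The Leibniz rule and unitary invariance of $\|\cdot\|_{\mathcal T}$ make $\sigma_\rho$ subadditive. Also $\sigma_\rho(t)\le Ct$. Thus, for $0<T\le L$,
$$
\sigma_\rho(L)/L\le\sigma_\rho(T)/T+CT/L. \tag{15}
$$

If $\rho_*=0$, take $T=\lambda'/\rho$ with $\lambda'$ fixed. By Proposition 3 and (13), the right side of (15) tends to $\sqrt{2m(\lambda')}$. Now let $\lambda'\to\infty$.

If $0<\rho_*<1$, keep $T$ fixed. The exponential series shows that $\sigma_\rho(T)^2$ is a uniform limit of polynomials in $\rho$. The right side of (15) therefore tends to $\sigma_{\rho_*}(T)/T$. Let $T\to\infty$ and use Proposition 4. This proves the claim.

Together with (13), the claim gives (3) for continuous $h$. For polygons we need $Y_\lambda$ to give no mass to a line $u\cdot y=a_0$ with $a_0>0$. This is clear for $\lambda=\infty$. Otherwise, given $E$ and exactly $N$ collisions,
$$
Y_\lambda\overset{d}=\frac{\sum_{i=0}^N\tau_iv_i}{\sum_{i=0}^N\tau_i}, \tag{16}
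$$
with independent unit exponentials $\tau_i$ and independent shell velocities $v_i$. Given the velocities, $u\cdot Y_\lambda$ either has a continuous law or equals $u\cdot v_0$. The function $u\cdot\nabla e_\pm$ is odd, and it is analytic on the connected set $\{\varphi\ne0\}$. It therefore equals $a_0$ only on a null set. ∎

*Finite chips.* Choose $0<R_1<R_2<R_0$. Let $\chi$ be a cutoff with Lipschitz constant $O(1/L)$ that equals one for $|y|\le R_1L$ and zero for $|y|\ge R_2L$. Duhamel's formula gives
$$
\|\chi\psi(L)-\psi^{\rm chip}(L)\|\le\int_0^L\|[H,\chi]\psi(t)\|\,dt\le C\int_0^1\|\mathbf 1_{|y|>R_1L-2}\,\psi(\tau L)\|\,d\tau .
$$
Suppose $R_1>\sup|v|$ or $\rho L\to\infty$. Theorem 1 at length $\tau L$ then shows that the right side tends to zero in mean, as does $\|(1-\chi)\psi(L)\|$. This proves the statements about finite chips.

### Location and Width of the Transition.

*Proof of Theorem 2.* Let $p_N(E)$ be the probability that (16) lies outside $B$. Then
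$$
w(\lambda)=\int n(E)\sum_{N\ge0}e^{-\lambda\gamma}\frac{(\lambda\gamma)^N}{N!}\,p_N(E)\,dE. \tag{17}
$$
Escape across a side $u\cdot y=a_0$ requires $\sum_i\tau_i(u\cdot v_i-a_0)\ge0$. The velocities are bounded and centred, so for small $s>0$,
$$
\mathbb E\,e^{s\tau_0(u\cdot v_0-a_0)}=\Big\langle\frac1{1-s(u\cdot v-a_0)}\Big\rangle_E\le1-sa_0+Cs^2<1 .
$$
Hence $p_N(E)\le Ce^{-c_1N}$ uniformly in $E$, for some $c_1>0$. For complex $\lambda$, the series in (17) is bounded by $C\exp[\gamma(e^{-c_1}|\lambda|-\mathrm{Re}\,\lambda)]$. Thus $w$ is analytic in the sector $\mathrm{Re}\,\lambda>e^{-c_1}|\lambda|$.

The function $w$ is continuous on $[0,\infty]$, with $w(0)>f>0=w(\infty)$. So $Z$ is nonempty and compact in $(0,\infty)$, and it is finite by analyticity. Analyticity also shows that $w$ has at most countably many critical values.

The probability of at least one collision is at most $\lambda\int n\gamma\,dE$, and
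$$
n\gamma=\frac2\pi\,\frac{(\mathrm{Im}\,g)^2}{|g|^2}\le\frac2\pi .
$$
Therefore $w(\lambda)\ge w(0)-2\lambda|\operatorname{spec}H_0|/\pi$. Chebyshev's inequality gives $w(\lambda)\le m(\lambda)/r_B^2\le D/(\lambda r_B^2)$. These two estimates give the bounds on $Z$.

Outside the $\delta$-neighbourhood of $Z$, $|w-f|$ is bounded below. Theorem 1 and Markov's inequality then give (i). The transition set eventually has length at most $2\delta|Z|/L$, and $\delta$ is arbitrary.

Finally, $w>f$ below $\min Z$ and $w<f$ above $\max Z$. With (i), this locates the limit points of $L(1-P_q(L))$. If $w'(\lambda_c)\neq0$, then $w>f$ immediately below $\lambda_c$, and (5) follows. ∎
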